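\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Spr}{\mathfrak{B}}
\newcommand{\Bl}{\mathsf{B}}

\title{The center of an associative odd arc algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We twist the odd arc algebra by explicit signs into an associative superalgebra over $\Z$, and prove that its supercenter is the odd cohomology of a Springer variety. This holds for all two-row partitions, for the quasi-hereditary covers, and over every commutative ring. The braid group acts by complexes of bimodules and induces on the center the Lauda--Russell action of the Hecke algebra at $q=-1$. For an arbitrary partition, the center is the largest torsion-free quotient ring of the odd cohomology, and beyond two rows no torsion-free odd center can give all of it.
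\end{abstract}

\tableofcontents

\section{Introduction}

Khovanov's arc algebra \cite{Kh02} underlies the extension of Khovanov homology to tangles. In \cite{Kh04} he proved two theorems about its center. It is the cohomology ring of the $(n,n)$-Springer variety, and the braid group, acting by complexes of bimodules, induces on it the Springer action. The first theorem was later extended to all two-row partitions and to the quasi-hereditary covers of the arc algebras \cite{Ch,St,Br}.

\medskip

Naisse and Vaz \cite{NV} built an odd arc algebra $OH^n$ from the odd TQFT of \cite{ORS,Pu}. Their main theorem identifies its odd center with the odd cohomology $OH(\Spr_{n,n})$ of Lauda and Russell \cite{LR}. Eberhardt, Naisse and Wilbert \cite{ENW} extended this to the generalized odd arc algebra of any two-row partition, and identified both sides with the cohomology of a real Springer fiber. Theirs is the strongest odd center theorem we know of.

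\medskip

These odd algebras are not associative. In \cite{NV}, $OH^n$ is made associative over $\Z[i]$ by a twist that is not explicit, and for $n=2$ the odd center of the twisted algebra turns out to be too small. That paper asks whether a twist exists over $\Z$, and predicts an odd version of Khovanov's second theorem. Later work either kept the nonassociativity \cite{NP,Sp} or replaced arc algebras by super foams \cite{SV}.

\medskip

Here we prove the center theorem for an associative integral algebra, together with the predicted equivariance, and we determine what remains of it for arbitrary partitions.

\subsection{Sketch of the construction and main results}

We work over a commutative ring $\K$ with an element $\pi$ such that $\pi^2=1$. The even theory is $\pi=1$ and the odd theory is $\pi=-1$. For $0\le j\le k\le m/2$ we consider an algebra $H=H^j_{m,k}$. It is the arc algebra of the partition $(m-k,k)$ when $j=k$, and the $\pi$-version of its quasi-hereditary cover when $j=0$. We prove the following.

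\begin{enumerate}
\item Explicit powers of $\pi$ twist $H$ into an associative superalgebra $A$ (Theorem~\ref{thm:assoc}). In particular $OH^n$ has an associative twist over $\Z$.
\item The supercenter of $A$ and the odd center of $H$ are both isomorphic to
\[
R_{m,k}=\K\langle x_1,\dots,x_m\rangle\big/\big(x_i^2,\ x_ix_l-\pi x_lx_i,\ \epsilon_1,\dots,\epsilon_m,\ \text{words of length}>k\big),
\]
where $\epsilon_r$ is the $\pi$-elementary symmetric function (Theorem~\ref{thm:center}). For $\K=\Z$ and $\pi=-1$ this ring is $OH(\Spr_{m-k,k})$.
\item The braid group acts by complexes of $A$-bimodules. The induced action on the center factors through a Hecke algebra, and for $\pi=-1$ it is the action of \cite{LR} (Theorem~\ref{thm:braid}).
\item For every partition $\lambda$ of $m$ and a suitable $k$, the center is the largest torsion-free quotient ring of $OH(\Spr_\lambda)$. The two agree exactly when $\lambda$ has at most two parts, and otherwise no other choice of algebra can repair this (Theorem~\ref{thm:all}).
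\end{enumerate}

For $\pi=1$ these are statements of the even theory cited above. For $\K=\Z$, $\pi=-1$ and $j=k$, the computation of the odd center of $H$ is due to \cite{NV,ENW}. To our knowledge the remaining statements are new.

\smallskip

Several ideas come from earlier work. Giving a saddle a parity that depends on local data, rather than on whether it merges or splits, is the principle of Schelstraete and Vaz \cite{SV}. We realize it directly with a checkerboard coloring. The obstruction used in (4), that an odd central element squares to zero, is also noted in \cite{SV}. The relations in Lemma~\ref{lem:detect} are those of Russell \cite{Ru}. Section~\ref{sec:braid} adapts arguments of \cite{Kh02,Kh04,BN,ST}, and its dot-sliding formula has counterparts for links in \cite{Ma,MW}.

\section{Reminders}

A \emph{sign} is a power of $\pi$, and $\doteq$ denotes equality up to a sign. The prefix \emph{super} refers to $\Z/2$-gradings, with $\pi$ in place of $-1$ in the Koszul rule.

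\subsection{Dots and saddles}

For a finite set $S$, let $\Lambda(S)$ be the $\K$-algebra generated by $y_s$, $s\in S$, with $y_s^2=0$ and $y_sy_t=\pi y_ty_s$. The squarefree monomials form a basis. Write $|v|$ for the number of variables in a monomial, so that $uv=\pi^{|u||v|}vu$. Write $\det S$ for the part of top degree.

A map $f:S'\to S$ induces an algebra map $f_*:\Lambda(S')\to\Lambda(S)$. If $f$ is onto and identifies just one ordered pair $(s,t)$, we also set
\[
f^!:\Lambda(S)\to\Lambda(S'),\qquad f^!(f_*w)=(y_s+\pi y_t)\,w .
\]
This is well defined, because $\ker f_*$ is generated by $y_s-y_t$ and $(y_s+\pi y_t)(y_s-y_t)=0$. The map $f^!$ restricts to an isomorphism $\det S\to\det S'$. Exchanging $s$ and $t$ multiplies it by $\pi$.

A \emph{diagram} $D$ is a finite union of disjoint circles in the plane, and $F(D)=\Lambda(\text{circles of }D)$. A \emph{chord} $e$ is an oriented arc meeting $D$ only at its ends, and $D_e$ is the result of surgery along it. The saddle map $\gamma_e:F(D)\to F(D_e)$ is $f_*$ if $e$ merges two circles. It is $f^!$ if $e$ splits a circle, with the new circles ordered as (left of $e$, right of $e$). These are the maps of \cite{ORS} for $\pi=-1$, and a specialization of those of \cite{Pu} in general.

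\subsection{Arc algebras}

\paragraph{Multiplication.} Let $a,b,c$ be crossingless matchings of $2m$ points, and let $W(b)$ be the mirror image of $b$. For a flat tangle $T$ with $2m$ points at each end, we grade $F(W(b)Ta)$ by $\deg v=2|v|+m-\#\{\text{circles}\}$.

Place $W(c)T'b$ above $W(b)Ta$. Join each arc of $W(b)$ to its mirror image by an upward chord, and perform these \emph{contraction saddles} one at a time, in the order of their left endpoints. For $u\in F(W(c)T'b)$ and $v\in F(W(b)Ta)$, let $u\cdot v\in F(W(c)T'Ta)$ be the image of $uv$. Products with unequal middle labels are zero.

\paragraph{Platforms.} We follow \cite{CK}. Fix $0\le j\le k\le m/2$. The first $k$ points form the \emph{left platform} and the last $m-k$ form the \emph{right platform}. The others are the \emph{middle} points, numbered $1,\dots,m$. From now on tangles are products of the cup-cap tangles $U_i$ on the middle strands $i,i+1$.

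A \emph{weight} is a matching with no arc inside a platform. An arc between middle points is a \emph{cup}, and a middle point joined to a platform is a \emph{ray}. A weight with $d$ cups has $d$ arcs between the two platforms, $k-d$ rays going left, and $m-k-d$ rays going right. It is determined by its cups, which can be any $d\le k$ noncrossing cups that enclose no other middle point. The weight is \emph{maximal} if $d=k$.

Suppose that a diagram $D$ carries marks of two kinds, left and right. If some circle carries two marks of the same kind, put $N(D)=F(D)$. Otherwise let $N(D)$ be the ideal generated by the variables of the marked circles.

\begin{lem}\label{lem:N}
If $e$ avoids the marks, then $\gamma_e(N(D))\subset N(D_e)$.
\end{lem}

\begin{proof}
We may assume that no circle of $D_e$ has two marks of the same kind. If a circle of $D$ does, then $e$ splits it into two marked circles, and the image of $\gamma_e$ lies in $N(D_e)$. Otherwise $N(D)$ is spanned by multiples of the variable of the circle through some mark, and $\gamma_e$ preserves this property.
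\end{proof}

Mark the platform points of $W(b)Ta$. By the lemma, applied with the marks of either factor, the product descends to the quotients by $N$. Put
\[
F_{ba}=F(W(b)a)/N,\qquad H=H^j_{m,k}=\bigoplus_{a,b}F_{ba},
\]
where $a$ and $b$ run over the weights with at least $j$ cups. Note that $F_{aa}=\Lambda(\text{cups of }a)$. For $m=2n$ and $j=k=n$, we may erase the $n$ outer arcs, and for $\K=\Z$, $\pi=-1$ we recover $OH^n$.

As in \cite{NV}, the \emph{odd center} $OZ(H)$ is spanned by the $z$ of fixed parity $|z|$ such that $z\cdot v=\pi^{|z||v|}v\cdot z$ for all monomials $v$.

\subsection{Odd cohomology and the Hecke algebra}\label{sec:LR}

Let $\Lambda_m=\Lambda(\{1,\dots,m\})$, with generators $x_i$ of degree $2$. For $S=\{s_1<\dots<s_p\}$, define
\[
\sum_r\epsilon^S_r\,t^r=(1+tx_{s_1})(1+t\pi x_{s_2})\cdots(1+t\pi^{p-1}x_{s_p}),
\]
and write $\epsilon_r$ when $S=\{1,\dots,m\}$. Then $R_{m,k}$ is the quotient of $\Lambda_m$ by $\epsilon_1,\dots,\epsilon_m$ and the monomials in more than $k$ variables.

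Let $\sigma_i$ be the algebra endomorphism of $\Lambda_m$ that fixes $x_l$ for $l\ne i,i+1$ and satisfies
\[
\sigma_i(x_i)=(1-\pi)x_i+\pi x_{i+1},\qquad \sigma_i(x_{i+1})=x_i .
\]
It is well defined because $(1-\pi)(1+\pi)=0$. It fixes $x_i+\pi x_{i+1}$ and $x_ix_{i+1}$, and hence fixes every $\epsilon_r$. On generators the $\sigma_i$ are Burau matrices, so they satisfy the braid relations. Evaluating on $1,x_i,x_{i+1},x_ix_{i+1}$ gives $(\sigma_i-1)(\sigma_i+\pi)=0$. Thus a Hecke algebra acts on $R_{m,k}$.

With $\pi=-1$, the same formula defines $\epsilon^S_r$ in the ring $OPol_m=\Z\langle x_1,\dots,x_m\rangle/(x_ix_l+x_lx_i,\ i\neq l)$. For a partition $\lambda$ of $m$ with transpose $\lambda'$, put $\rho_\lambda(u)=\lambda'_1+\dots+\lambda'_u-u$. Let $OI_\lambda$ be the left ideal generated by the $\epsilon^S_r$ with $r>\rho_\lambda(m-|S|)$. The odd cohomology is $OH(\Spr_\lambda)=OPol_m/OI_\lambda$. We use three facts from \cite{LR}.
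\begin{itemize}
\item Modulo $2$, $OH(\Spr_\lambda)$ is the ring $H^*(\Spr_\lambda;\F_2)$.
\item If $\lambda$ has at most two parts, then $x_i^2\in OI_\lambda$ for all $i$.
\item The operators $1+(x_i-x_{i+1})\partial_i$, where $\partial_i$ is the odd divided difference, preserve $OI_\lambda$. They define an action of the Hecke algebra at $q=-1$.
\end{itemize}
We have $\partial_ix_i=\partial_ix_{i+1}=1$ and $\partial_i1=\partial_i(x_ix_{i+1})=0$, and $\partial_i$ is right linear in the other variables. So these operators agree with $\sigma_i$ on squarefree monomials.

\section{An associative form of the arc algebra}

\subsection{Colored saddles}

Color the regions of a diagram $D$ alternately black and white, with the unbounded region white. Let $\Bl(D)$ be the set of black regions, and put
\[
G(D)=\det\Bl(D)\otimes F(D),\qquad \|\omega\otimes v\|=|\omega|+|v| .
\]
For a chord $e$, put $\kappa(e)=1$ if $e$ lies in a white region and $\kappa(e)=0$ otherwise. A chord disconnects its region exactly when it splits a circle. It joins two distinct regions of the other color exactly when it merges two circles. We define $\alpha_e:\det\Bl(D)\to\det\Bl(D_e)$ accordingly.
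\begin{itemize}
\item If $e$ is black and splits, then $\alpha_e=f^!$ for the inclusion map $f:\Bl(D_e)\to\Bl(D)$, with the pair ordered as (left of $e$, right of $e$).
\item If $e$ is white and merges, then $\alpha_e=(f^!)^{-1}$ for the inclusion map $f:\Bl(D)\to\Bl(D_e)$, with the pair ordered as (tail of $e$, head of $e$).
\item Otherwise $\Bl(D)=\Bl(D_e)$, and $\alpha_e$ is the identity.
\end{itemize}
Put $G_e=\alpha_e\otimes\gamma_e$, using the Koszul rule. In all four cases $G_e$ has parity $\kappa(e)$, and reversing $e$ multiplies it by $\pi^{\kappa(e)}$.

\begin{lem}\label{lem:commute}
For disjoint chords $e,e'$ we have $G_eG_{e'}=\pi^{\kappa(e)\kappa(e')}G_{e'}G_e$.
\end{lem}

\begin{proof}
Call merge or split the type of a chord. Counting circles shows that only three cases occur.

\emph{Case 1: neither surgery changes the type of the other chord.} It suffices to show that the $\gamma$'s supercommute and that the $\alpha$'s supercommute.

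Write $\delta_e=y_{\rm left}+\pi y_{\rm right}$ for the factor created by a split. If both chords split, the two composites send $v$ to $\delta_e\delta_{e'}\tilde v$ and $\delta_{e'}\delta_e\tilde v$, where $\tilde v$ is a lift of $v$ to $F(D_{ee'})$. These differ by $\pi$. A merge commutes with another merge. It also commutes with a split, since it carries lifts to lifts and $\delta_{e'}$ to $\delta_{e'}$.

The four sets of black regions form a commutative square of inclusion maps, compatible with the ordered pairs. If $\alpha_e$ or $\alpha_{e'}$ is an identity, they commute. Otherwise the computation for two splits shows that the square of maps $f^!$ commutes up to $\pi$. On determinants these maps are invertible, and inverting two parallel sides of the square preserves this relation.

\emph{Case 2: each chord splits, but merges after the other surgery.} Both chords end on one circle $c$. Both composites of $\gamma$'s are multiplication by $(1+\pi)y_c$. The composites of $\alpha$'s agree up to a sign, and $1+\pi$ absorbs all signs.

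\emph{Case 3: each chord merges, but splits after the other surgery.} Both chords join the same circles $c_1,c_2$, so they lie in the same region. We may orient both from $c_1$ to $c_2$. They cut that region into two parts, and the left side of $e$ is the right side of $e'$. Hence $\delta_e=\pi\delta_{e'}$, so the two composites of $\gamma$'s differ by $\pi$.

If the chords are white, the $\alpha$'s are the same in both orders, and the total factor is $\pi$. If they are black, the first $\alpha$ is the identity in both orders, and the second ones differ by $\pi$. The total factor is then $1$.
\end{proof}

\subsection{The twisted multiplication}

Placing $D$ above $D'$ gives an associative product $G(D)\otimes G(D')\to G(D\sqcup D')$, namely multiplication in the super tensor product of the algebras $\Lambda$. From the definitions,
\begin{equation}\label{eq:koszul}
G_e(uv)=G_e(u)\,v\quad\text{for $e$ in $D$},\qquad G_e(uv)=\pi^{\kappa(e)\|u\|}u\,G_e(v)\quad\text{for $e$ in $D'$}.
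\end{equation}
The contraction chord of an arc of $b$ is white exactly when an even number of arcs of $b$ enclose that arc. Let $o(b)$ be the number of such arcs. The composite $\mu_b$ of the maps $G_e$ for the contraction saddles then has parity $o(b)$.

For $u\in G(W(c)T'b)$ and $v\in G(W(b)Ta)$, define
\[
\bar u=\|u\|+o(b)\in\Z/2,\qquad u*v=\pi^{o(a)\bar u}\,\mu_b(uv).
\]
This descends to the quotients by $\det\Bl\otimes N$. Let $M_T$ be the sum of these quotients of $G(W(b)Ta)$ over the weights $a,b$ with at least $j$ cups, and put $A=M_1$.

Order the black regions of each diagram. This identifies $G$ with $F$, and $A$ with $H$ as graded modules. For $v\in F(W(b)Ta)$, put $\theta(v)=|\Bl(W(b)Ta)|+o(a)$, so that $\bar v=|v|+\theta(v)$.

\begin{thm}\label{thm:assoc}
The product $*$ is associative, and $\overline{u*v}=\bar u+\bar v$. It makes $A$ a unital graded superalgebra and each $M_T$ a superbimodule. Moreover
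\begin{equation}\label{eq:twist}
u*v=\pi^{\,t+\theta(v)|u|}\;u\cdot v ,
\end{equation}
where $t$ depends only on the two underlying diagrams.
\end{thm}

\begin{proof}
Additivity of the parity is immediate. Let $u,v,w$ have labels $(d,c)$, $(c,b)$, $(b,a)$. Lemma~\ref{lem:commute} gives $\mu_c\mu_b=\pi^{o(b)o(c)}\mu_b\mu_c$. By \eqref{eq:koszul},
\begin{align*}
(u*v)*w&=\pi^{o(a)(\bar u+\bar v)+o(b)\bar u}\,\mu_b\mu_c(uvw),\\
u*(v*w)&=\pi^{o(a)(\bar u+\bar v)+o(b)\|u\|}\,\mu_c\mu_b(uvw).
\end{align*}
These agree, since $\bar u=\|u\|+o(c)$.

For \eqref{eq:twist}, moving $u$ past the black regions of the second diagram costs $\pi^{|u||\Bl|}$, and the prefactor contributes $\pi^{o(a)|u|}$. All remaining signs depend only on the diagrams.

The diagram $W(a)a$ has $o(a)$ black regions, so $\theta=0$ on $F_{aa}$. When one factor lies in $F_{aa}$, all contraction saddles are merges. So $1\in F_{aa}$ acts, on either side, by a sign on each summand with label $a$ on that side. Rescale the chosen generator of $\det\Bl(W(a)a)$ by a sign so that this element $1_a$ is idempotent. Associativity then forces all those signs to be $1$, and $\sum_a1_a$ is a unit.
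\end{proof}

We keep this normalization. Let $z|$ denote the image of $z\in F_{bb}$ or $z\in F_{aa}$ under the map that sends each cup to the circle of $W(b)Ta$ containing it. The proof shows that
\begin{equation}\label{eq:diag}
z*v=\pi^{\theta(v)|z|}\,(z|)\,v\quad(z\in F_{bb}),\qquad v*z=v\,(z|)\quad(z\in F_{aa}).
\end{equation}

\begin{rem}
The paper \cite{NV} allows other orders and orientations of the contraction saddles. By Lemma~\ref{lem:commute}, these change $u\cdot v$ by a sign that depends only on the labels and is trivial when there is no split. So our results apply to all these choices. The odd center of the twisted algebra in \cite{NV} is taken with respect to the parity $|v|$, which is not additive. The correction $\theta$ is what restores the center theorem.
\end{rem}

\section{The center and the Springer varieties}

Let $Z(A)$ be the supercenter of $A$. For a weight $a$, define an algebra map $h_a:\Lambda_m\to F_{aa}$ by $h_a(x_i)=(-\pi)^iy_c$ if $i$ lies on the cup $c$, and $h_a(x_i)=0$ if $i$ is a ray.

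\begin{thm}\label{thm:center}
For all $\K$, $\pi$ and $0\le j\le k\le m/2$, the map $h=\sum_ah_a$ induces an isomorphism of graded superalgebras
\[
R_{m,k}\xrightarrow{\ \simeq\ }Z(A)=OZ(H).
\]
These are free $\K$-modules with a basis indexed by the weights.
\end{thm}

The proof has three steps. We construct $h$, we find a spanning set of $R_{m,k}$, and we find functionals that detect every central element. The spanning set and the functionals then turn out to pair triangularly.

\subsection*{Existence of $h$}

\begin{lem}
Both $Z(A)$ and $OZ(H)$ equal
\[
Z=\Big\{(z_a)\in\prod_aF_{aa}\ :\ z_a|=z_b|\ \text{ in $F_{ba}$ for all $a,b$}\Big\},
\]
and $h$ induces a map $R_{m,k}\to Z$.
\end{lem}

\begin{proof}
An element that commutes with every $1_a$ is diagonal. Let $z$ be diagonal and of fixed parity, and let $v\in F_{ba}$. By \eqref{eq:diag},
\[
z*v=\pi^{\theta(v)|z|}(z_b|)\,v,\qquad \pi^{\bar z\bar v}\,v*z=\pi^{\theta(v)|z|}(z_a|)\,v .
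\]
The same formulas without $\theta$ hold in $H$. This proves the first claim.

Both $h_a(x_i)$ and $h_b(x_i)$ restrict to $(-\pi)^i$ times the variable of the circle through $i$, which is zero if that circle is marked. So $h$ lands in $Z$. It kills monomials in more than $k$ variables, because a weight has at most $k$ cups.

Finally, $h_a$ sends the $i$th factor of $\sum_r\epsilon_rt^r$ to $1+(-1)^i\pi t\,y_c$, or to $1$ at a ray. The two ends of a cup have opposite parities. So the factors cancel in pairs, starting from the innermost cups, and $h_a(\epsilon_r)=0$ for $r\ge1$.
\end{proof}

\subsection*{A spanning set}

\begin{lem}\label{lem:tanisaki}
The ideal $(\epsilon_1,\dots,\epsilon_m)$ of $\Lambda_m$ contains $\epsilon^S_r$ whenever $r>m-|S|$.
\end{lem}

\begin{proof}
Put $u=m-|S|$. Modulo the ideal, $\prod_{i>u}(1+t\pi^{i-1}x_i)$ is the inverse of $\prod_{i\le u}(1+t\pi^{i-1}x_i)$. This inverse is a product of $u$ factors that are linear in $t$. That proves the claim for $S=\{u+1,\dots,m\}$.

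The ideal is stable under $\sigma_i$. If $i\notin S$ and $i+1\in S$, then $\sigma_i(\epsilon^S_r)=\epsilon^{S'}_r$, where $S'$ is obtained from $S$ by replacing $i+1$ with $i$. Every subset of size $m-u$ is reached in this way.
\end{proof}

For a weight $c$, let $x_c$ be the product of the $x_i$ over the right endpoints $i$ of its cups. The sets of right endpoints are exactly the sets $\{r_1<\dots<r_d\}$ with $d\le k$ and $r_i\ge2i$ for all $i$.

\begin{lem}\label{lem:span}
The monomials $x_c$ span $R_{m,k}$.
\end{lem}

\begin{proof}
Consider $x_{r_1}\cdots x_{r_d}$ with $r_1<\dots<r_d$, $d\le k$, and $r_i<2i$ for some $i$. Put $S=\{r_1,\dots,r_i\}\cup\{r_i+1,\dots,m\}$. Then $m-|S|=r_i-i<i$, so $\epsilon^S_i=0$ in $R_{m,k}$. This expresses $x_{r_1}\cdots x_{r_i}$ through monomials with a larger sum of indices. Multiply by the remaining variables and use descending induction on this sum.
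\end{proof}

\subsection*{Detecting central elements}

For $z\in Z$, a maximal weight $a$ and a set $I$ of cups of $a$, let $z(a,I)$ be the coefficient of $\prod_{c\in I}y_c$ in $z_a$, with the factors in some fixed order. For a weight $c$ with $d$ cups, let $\hat c$ be the maximal weight obtained by joining its first $2(k-d)$ rays in consecutive pairs. Put
\[
\phi_c(z)=z(\hat c,\text{cups of }c).
\]

\begin{lem}\label{lem:detect}
If $z\in Z$ and $\phi_c(z)=0$ for every weight $c$, then $z=0$.
\end{lem}

\begin{proof}
Let $b$ be maximal, let $(q,r)$ be a cup of $b$, and let $(p,s)$ be the innermost arc enclosing it. If $p$ is a middle point, replacing these two arcs by $(p,q)$ and $(r,s)$ gives a maximal weight $a$. We call this a \emph{move}.

The diagram $W(b)a$ has one circle through $p,q,r,s$, and one circle for each common arc. None of them has two marks of the same kind. Let $I$ be a set of common cups. Comparing coefficients in $z_a|=z_b|$ gives
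\begin{equation}\label{eq:R0}
z(b,I)\doteq z(a,I).
\end{equation}
If $s$ is a middle point it also gives, with a sign on each term,
\begin{equation}\label{eq:R1}
z(b,I\cup\{ps\})+z(b,I\cup\{qr\})=z(a,I\cup\{pq\})+z(a,I\cup\{rs\}).
\end{equation}

We show that $z(b,J)=0$ for all maximal $b$, by induction on the total length of the cups in $J$. Suppose first that a cup of $J$ encloses a cup outside $J$. Then there is such a pair $(p,s)$, $(q,r)$ with no arc between them. Relation \eqref{eq:R1} expresses $z(b,J)$ through three coefficients of smaller total length, so it vanishes.

Otherwise $J$ is the set of cups of a weight $c$. As long as some cup outside $J$ admits a move, perform that move. It does not touch $J$, and it lowers the sum of the right endpoints of the cups. When no move remains, no cup outside $J$ lies under a cup or to the right of a ray, so we have reached $\hat c$. By \eqref{eq:R0}, $z(b,J)\doteq\phi_c(z)=0$. Thus $z_b=0$ for every maximal $b$.

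Now let $c$ have $d$ cups, with $j\le d<k$. Join its $k-d$ left-going rays to its first $k-d$ right-going rays by nested cups. This gives a maximal weight $a$. Each new cup lies on a circle of $W(a)c$ that meets each platform once, and all other circles come from common arcs. So $F_{cc}\to F_{ac}$ is an isomorphism, and $z_a=0$ implies $z_c=0$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:center}}

If $\phi_c(h(x_{c'}))\ne0$, then the right endpoints of $c'$ consist of one endpoint from each cup of $c$. Their sum is then at most the sum of the right endpoints of $c$, with equality only if $c'=c$. For $c'=c$ the value is a unit. So the matrix $\big(\phi_c(h(x_{c'}))\big)$ is triangular and invertible. In other words, the composite
\[
\K^{\{\text{weights}\}}\xrightarrow{\ (x_c)\ }R_{m,k}\xrightarrow{\ h\ }Z\xrightarrow{\ (\phi_c)\ }\K^{\{\text{weights}\}}
\]
is bijective. The first map is onto by Lemma~\ref{lem:span}, and the last is injective by Lemma~\ref{lem:detect}. Hence all three maps are bijective. \qed

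\subsection*{Arbitrary partitions}

Take $\K=\Z$ and $\pi=-1$. Let $\lambda$ be any partition of $m$, and put $k=\min(m-\lambda_1,\lfloor m/2\rfloor)$. Let $Q_\lambda$ be the quotient of $OPol_m$ by the two-sided ideal generated by $OI_\lambda$. It is the largest quotient of $OH(\Spr_\lambda)$ that inherits a ring structure.

\begin{thm}\label{thm:all}
\leavevmode
\begin{enumerate}
\item The map $h$ induces a Hecke-linear surjection $OH(\Spr_\lambda)\to Z$, and $Z=Q_\lambda/\text{torsion}$. More precisely,
\[
Q_\lambda\simeq Z\times_{Z/2Z}H^*(\Spr_\lambda;\F_2).
\]
\item If $\lambda$ has at most two parts, the surjection is an isomorphism.
\item If $\lambda$ has at least three parts, no torsion-free graded ring with $zz'=-z'z$ for all $z,z'$ of degree $2$ reduces modulo $2$ to $H^*(\Spr_\lambda;\F_2)$. In particular the surjection is not injective.
\end{enumerate}
\end{thm}

\begin{proof}
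We first show that $Q_\lambda/(x_1^2,\dots,x_m^2)=R_{m,k}$. If $u\ge\lambda_1$, then $\rho_\lambda(u)=m-u$. If $0<u<\lambda_1$, then either $\lambda'_u\ge2$ and $\rho_\lambda(u)\ge u$, or $\lambda'_u=1$ and $\rho_\lambda(u)=m-\lambda_1$. Hence
\[
\rho_\lambda(u)\ge\min(u,k,m-u)=\rho_{(m-k,k)}(u).
\]
So $OI_\lambda\subset OI_{(m-k,k)}$, and its generators vanish in $R_{m,k}$ by Lemma~\ref{lem:tanisaki}.

Conversely, $OI_\lambda$ contains $\epsilon_1,\dots,\epsilon_m$. A squarefree monomial in $k+1$ variables is $\pm\epsilon^S_{k+1}$ with $|S|=k+1$. If $k=m-\lambda_1$, it lies in $OI_\lambda$, since $\rho_\lambda(\lambda_1-1)\le k$. If $k=\lfloor m/2\rfloor$, it lies in the ideal $(\epsilon_1,\dots,\epsilon_m)$ of $\Lambda_m$ by Lemma~\ref{lem:tanisaki}. This proves the claim.

If $\lambda$ has at most two parts, $OI_\lambda$ contains the central elements $x_i^2$. Homogeneous left ideals of $\Lambda_m$ are two-sided, so (2) follows from the claim and Theorem~\ref{thm:center}. For general $\lambda$ the surjection factors through $OH(\Spr_{m-k,k})$, so it is Hecke-linear by Section~\ref{sec:LR}.

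In $Q_\lambda$ we have $2x_i^2=\pm(x_i\epsilon_1+\epsilon_1x_i)=0$. So the kernel of $Q_\lambda\to Z$ is killed by $2$. As $Z$ is free, this kernel is the torsion subgroup and is a direct summand. Therefore $Q_\lambda=Z\times_{Z/2Z}(Q_\lambda/2Q_\lambda)$. Since $OPol_m$ is commutative modulo $2$, we have $Q_\lambda/2Q_\lambda=H^*(\Spr_\lambda;\F_2)$. This proves (1).

In a ring as in (3), every element of degree $2$ has square zero. If $\lambda$ has at least three parts, then $\rho_\lambda(u)\ge2$ for $1\le u\le\lambda_1$, and $\rho_\lambda(u)=m-u$ for larger $u$. So the only nonzero generators of $OI_\lambda$ of polynomial degree at most two are $\epsilon_1$ and $\epsilon_2$. Modulo $2$, both vanish at the point $(1,\zeta,\zeta^2,0,\dots,0)$, where $\zeta\in\F_4$ has order $3$, while $x_1^2$ does not. Hence $x_1^2\ne0$ in $H^*(\Spr_\lambda;\F_2)$.
\end{proof}

\section{The braid group action}\label{sec:braid}

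We return to arbitrary $\K$ and $\pi$. A map $g$ of superbimodules has parity $p$ if it shifts parities by $p$ and $g(u*v*w)=\pi^{p\bar u}u*g(v)*w$. The parity shift $\Pi M$ is $M$ with parities reversed and the left action multiplied by $\pi^{\bar u}$. We write $\{1\}$ for the degree shift and $\otimes$ for $\otimes_A$.

\subsection{Crossing complexes}

\paragraph{Local maps.} Let $g$ be a saddle $G_e$ inside a tangle $T$. Alternatively, let $g$ insert a small loop $O$ in $T$ and multiply on the left by $1$ or $y_O$, times the new black region if there is one. In both cases, if $g$ has parity $p$, it satisfies \eqref{eq:koszul} with $p$ in place of $\kappa(e)$, and $g\mu_b=\pi^{p\,o(b)}\mu_bg$. Put $\hat g=\pi^{p\,o(a)}g$ on the summands with right label $a$. Substituting in the definition of $*$ gives
\begin{equation}\label{eq:local}
\hat g(u*v)=\pi^{p\bar u}u*\hat g(v),\qquad \hat g(v*w)=\hat g(v)*w,
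\end{equation}
for $u,w$ in any of the bimodules $M_{T'}$. So $\hat g$ is a bimodule map. In particular, $M_{T\sqcup O}$ is the direct sum of two shifts of $M_T$, spanned by the monomials without and with $y_O$.

\paragraph{The complexes.} Let $e$ be the upward chord from the cap to the cup of $U_i$, and put $\kappa=\kappa(e)$. Let $e^*$ be the chord from strand $i$ to strand $i+1$ in the identity tangle. It has the other color. Put $d_i=\hat G_e$ and $d_i^*=\hat G_{e^*}$, and define
\[
P_i=\Pi^\kappa M_{U_i}\{1\},\qquad C_i=\big(P_i\xrightarrow{d_i}A\big),\qquad C_i^*=\big(A\xrightarrow{d_i^*}\Pi^{1-\kappa}M_{U_i}\{-1\}\big),
\]
with $A$ in homological degree $0$. The differentials are even and preserve the degree.

For $z\in Z$ and a complex $X$ of superbimodules, put $L_z(v)=z*v$ and $R_z(v)=\pi^{\bar z\bar v}v*z$. Both assignments are multiplicative in $z$. If $X$ is invertible up to homotopy, tensoring with $X$ on either side is an equivalence. Then $L$ and $R$ are both isomorphisms from $Z$ onto the homotopy classes of chain endomorphisms of $X$, of all degrees and parities. The automorphism of $Z$ \emph{induced} by $X$ is $R^{-1}L$.

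\begin{thm}\label{thm:braid}
The complexes $C_i$ are invertible and satisfy the braid relations up to homotopy. The automorphism of $Z$ induced by $C_i$ is $h\sigma_ih^{-1}$. For $\K=\Z$ and $\pi=-1$, this is the Lauda--Russell action on $OH(\Spr_{m-k,k})$.
\end{thm}

If $k=0$, then $P_i=0$ and $Z=\K$, and there is nothing to prove. We assume $k\ge1$.

\subsection{Invertibility and the braid relations}

\begin{lem}\label{lem:glue}
The product $M_{T'}\otimes M_T\to M_{T'T}$ is an isomorphism.
\end{lem}

\begin{proof}
Fix a right label $a$. Then $Ta$ is a matching $b$ together with some loops. If $b$ is not a weight, both sides vanish at $a$. Otherwise $b$ has at least $j$ cups, since the arcs of $a$ between the platforms persist in $b$.

Remove the loops, innermost first. Every element of $M_T1_a$ is uniquely a sum of terms $\xi v$, where $\xi$ is a monomial contributed by the loops and $v\in A1_b$. For $u\in M_{T'}$,
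\[
u*(\xi v)=\pi^{\bar u(\|\xi\|+o(a)+o(b))}\,\xi\,(u*v).
\]
So our map is a direct sum of shifts of the isomorphism $M_{T'}\otimes A1_b\to M_{T'}1_b$.
\end{proof}

By \eqref{eq:local}, this isomorphism turns $d_i\otimes1$, $1\otimes d_i$ and their starred versions into the corresponding saddle maps.

\begin{lem}\label{lem:hom}
The even degree-preserving bimodule maps $P_i\to A$ form a free $\K$-module with basis $d_i$.
\end{lem}

\begin{proof}
For a weight $a$ containing the cup $(i,i+1)$, let $g_a\in1_aP_i1_a$ be the element without variables. The proof of Lemma~\ref{lem:glue} and its mirror image show that the summands $1_aP_i1_a$ generate $P_i$. Each of them is generated by $g_a$ under $F_{aa}$ acting on both sides.

We have $d_i(g_a)\doteq1_a$. For degree reasons, any map $\psi$ as in the statement satisfies $\psi(g_a)=c_a\,d_i(g_a)$ for some $c_a\in\K$. Suppose that $a$ and $b$ both contain the cup and that $F_{ba}\ne0$. Let $1_{ba}$ be the element $1\in F_{ba}$. Then $1_{ba}*g_a\doteq g_b*1_{ba}$, as only merges occur. Applying $\psi-c_ad_i$ gives $c_b=c_a$.

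After erasing the cup and the outermost arc, $(c_a)$ is therefore a central element of degree $0$ for the parameters $(m-2,k-1)$. It is constant by Theorem~\ref{thm:center}.
\end{proof}

Consider a complex
\[
M'\longrightarrow M_{T\sqcup O}\oplus Q\longrightarrow M''
\]
in which, up to shifts, $M'\to M_{T\sqcup O}$ is a saddle splitting off $O$ and $M_{T\sqcup O}\to M''$ is a saddle merging $O$ with a strand. The first saddle projects isomorphically onto the summand with $y_O$. The second is an isomorphism on the summand without $y_O$. Cancelling these two isomorphisms shows that the complex is homotopy equivalent to $Q$.

By Lemma~\ref{lem:glue}, both $C_i\otimes C_i^*$ and $C_i^*\otimes C_i$ have this form, with $Q=A$. So $C_i$ is invertible.

Put $X=C_i\otimes C_{i+1}$. Both $X\otimes P_i$ and $P_{i+1}\otimes X$ also have this form. The loops come from $U_iU_i$ and $U_{i+1}U_{i+1}$, and in both cases $Q=P_{i+1}\otimes P_i$, in homological degree $-1$. So conjugation by $X$ is a $\K$-linear triangulated equivalence that sends $A$ to $A$ and $P_i$ to $P_{i+1}$. By Lemma~\ref{lem:hom} it sends $d_i$ to a unit multiple of $d_{i+1}$, and hence $C_i$ to $C_{i+1}$. This gives
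\[
C_i\otimes C_{i+1}\otimes C_i\simeq C_{i+1}\otimes C_i\otimes C_{i+1}.
\]
If $|i-l|>1$, then $C_l\otimes P_i$ and $P_i\otimes C_l$ are cones of the same saddle map. The same argument gives $C_l\otimes C_i\simeq C_i\otimes C_l$.

\subsection{The action on the center}

For a point $p$ of $W(b)Ta$, let $y_p$ be the variable of the circle through $p$, and put
\[
Y_p(\omega\otimes v)=\pi^{|\omega|+o(a)}\,\omega\otimes y_pv .
\]
Put $\eta_l=(-\pi)^lh(x_l)$. By \eqref{eq:diag}, on $M_T$ the maps $L_{\eta_l}$ and $R_{\eta_l}$ are the operators $Y_p$ at the top and bottom endpoints numbered $l$. Write $Y_{\rm top},Y_{\rm bot}$ for the operators on the cup and cap of $U_i$, and $Y_i,Y_{i+1}$ for those on the strands of the identity tangle.

\begin{lem}\label{lem:neck}
We have $d_i^*d_i=Y_{\rm top}+\pi Y_{\rm bot}$ on $M_{U_i}$, and $d_id_i^*=\pi^\kappa(Y_{i+1}+\pi Y_i)$ on $A$.
\end{lem}

\begin{proof}
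The two rescalings together contribute the factor $\pi^{o(a)}$ in $Y_p$. If the first saddle splits, the composite is $(1+\pi)Y_p$, where the two points named in the formula lie on the same circle, so the formula holds.

Suppose that the first saddle merges. If it is black, both $\alpha$'s are identities. The composite is then $Y_{\rm left}+\pi Y_{\rm right}$, with sides taken relative to the second chord. This equals $Y_{\rm top}+\pi Y_{\rm bot}$ for $d_i^*d_i$, where $\kappa=0$. It equals $Y_i+\pi Y_{i+1}$ for $d_id_i^*$, where $\kappa=1$.

If the first saddle is white, the Koszul rule contributes a factor $\pi$, and we must also compose the $\alpha$'s. For $d_i^*d_i$ the two ordered pairs are (bottom, top) and (top, bottom), which gives another $\pi$. The result is $Y_{\rm top}+\pi Y_{\rm bot}$. For $d_id_i^*$, where $\kappa=0$, the two ordered pairs agree. The result is $\pi(Y_i+\pi Y_{i+1})$.
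\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:braid}]
The parity shift in $P_i$ multiplies both $L_{\eta_l}$ and $R_{\eta_l}$ by $\pi^\kappa$. So on $C_i=(P_i\to A)$,
\[
L_{\eta_{i+1}}+\pi R_{\eta_i}=\big(\pi^\kappa(Y_{\rm top}+\pi Y_{\rm bot}),\ Y_{i+1}+\pi Y_i\big).
\]
By Lemma~\ref{lem:neck} this is null-homotopic, with homotopy $\pi^\kappa d_i^*$. Hence $L_{h(x_{i+1})}\simeq R_{h(x_i)}$.

The element $h(x_i+\pi x_{i+1})=(-\pi)^i(\eta_i-\eta_{i+1})$ acts by zero on both sides of $P_i$. So $L=R$ for this element. Also $L=R$ for $h(x_l)$ when $l\ne i,i+1$. These conditions say that $L_{h(x)}\simeq R_{h(\sigma_ix)}$ for $x=x_1,\dots,x_m$. By multiplicativity the same holds for all $x\in R_{m,k}$, and $h$ is onto by Theorem~\ref{thm:center}. The last assertion follows from Section~\ref{sec:LR} and Theorem~\ref{thm:all}.
\end{proof}

\section{Perspectives}

We have not compared the bimodules $M_T$ with the quasi-associative bimodules of \cite{NP} or with the foams of \cite{SV}. The comparison of those two theories is listed as open in \cite{SV}. The functor $G$ has features of both and may help with it.

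\smallskip

Theorem~\ref{thm:all} rules out an odd center for three or more rows, but a topological statement might survive. Since $\epsilon_1^2=\sum_ix_i^2$ is central in $OPol_m$, left multiplication by $\epsilon_1$ is a differential on $OH(\Spr_\lambda)$. Up to the signs of the variables, it is twice the differential of Ellis and Qi \cite{EQ}, and it vanishes for two-row partitions. One may ask whether its cohomology is always the integral cohomology of the real Springer fiber. For two rows this is a theorem of \cite{ENW}. We have no proof in general.

\begin{thebibliography}{99}
\small
\bibitem{BN} D. Bar-Natan, Fast Khovanov homology computations, \emph{J. Knot Theory Ramifications} 16 (2007).
\bibitem{Br} J. Brundan, Symmetric functions, parabolic category $\mathcal O$, and the Springer fiber, \emph{Duke Math. J.} 143 (2008).
\bibitem{Ch} Y. Chen, Categorification of level two representations of quantum $sl(N)$ via generalized arc rings, arXiv:math/0611012.
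\bibitem{CK} Y. Chen and M. Khovanov, An invariant of tangle cobordisms via subquotients of arc rings, \emph{Fund. Math.} 225 (2014).
\bibitem{ENW} J. N. Eberhardt, G. Naisse and A. Wilbert, Real Springer fibers and odd arc algebras, arXiv:2003.07297.
\bibitem{EQ} A. P. Ellis and Y. Qi, The differential graded odd nilHecke algebra, \emph{Comm. Math. Phys.} 344 (2016).
\bibitem{Kh02} M. Khovanov, A functor-valued invariant of tangles, \emph{Algebr. Geom. Topol.} 2 (2002).
\bibitem{Kh04} M. Khovanov, Crossingless matchings and the cohomology of $(n,n)$ Springer varieties, \emph{Commun. Contemp. Math.} 6 (2004).
\bibitem{LR} A. D. Lauda and H. M. Russell, Oddification of the cohomology of type $A$ Springer varieties, \emph{Int. Math. Res. Not.} (2014), arXiv:1203.0797.
\bibitem{Ma} A. Manion, A sign assignment in totally twisted Khovanov homology, \emph{Algebr. Geom. Topol.} 14 (2014).
\bibitem{MW} J. Migdail and S. Wehrli, A module structure on odd Khovanov homology and the odd invariant for ribbon 2-knots, arXiv:2607.04018.
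\bibitem{NP} G. Naisse and K. Putyra, Odd Khovanov homology for tangles, arXiv:2003.14290.
\bibitem{NV} G. Naisse and P. Vaz, Odd Khovanov's arc algebra, arXiv:1604.05246.
\bibitem{ORS} P. Ozsv\'ath, J. Rasmussen and Z. Szab\'o, Odd Khovanov homology, \emph{Algebr. Geom. Topol.} 13 (2013).
\bibitem{Pu} K. Putyra, A 2-category of chronological cobordisms and odd Khovanov homology, \emph{Banach Center Publ.} 103 (2014).
\bibitem{Ru} H. M. Russell, A topological construction for all two-row Springer varieties, \emph{Pacific J. Math.} 253 (2011).
\bibitem{SV} L. Schelstraete and P. Vaz, Odd Khovanov homology and higher representation theory, arXiv:2311.14394.
\bibitem{ST} P. Seidel and R. Thomas, Braid group actions on derived categories of coherent sheaves, \emph{Duke Math. J.} 108 (2001).
\bibitem{Sp} D. Spyropoulos, Hochschild (co)homology for odd Khovanov arc algebras, arXiv:2509.25463.
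\bibitem{St} C. Stroppel, Parabolic category $\mathcal O$, perverse sheaves on Grassmannians, Springer fibres and Khovanov homology, \emph{Compos. Math.} 145 (2009).
\end{thebibliography}

\end{document}
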